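\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newcommand{\M}{\mathcal M}
\newcommand{\sL}{\mathcal L}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E_{\rm WP}^g}
\newcommand{\Prob}{\operatorname{Prob}_{\rm WP}^g}
\newcommand{\lss}{\ell_{\rm sys}^{\rm sep}}
\newcommand{\bl}{\boldsymbol\ell}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{Area}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\begin{document}
\title[Separating geodesics on random surfaces]{Limit laws for lengths of separating closed geodesics on random surfaces}
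\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Weil--Petersson random hyperbolic surface of genus $g$. We prove that, as $g\to\infty$:
\begin{enumerate}
\item the separating systole minus $2\log g-4\log\log g$ converges in law and in mean to an explicit reflected Gumbel variable;
\item for each fixed $m$, the centered lengths of the multi-geodesics cutting off a subsurface of Euler characteristic $-m$ converge to a Poisson process, whose intensity is a sum of volumes of polytopes;
\item for all $1\le m\le g-1$ at once, the shortest such multi-geodesic has length $2m\log(g/m)+O(m\log\log(10g/m))$.
\end{enumerate}
This answers two questions of Nie, Wu and Xue, and a third to leading order for $m=o(g)$.
\end{abstract}
\maketitle

\section{Introduction}

The Weil--Petersson volume form defines a probability measure $\Prob$ on the moduli space $\M_g$ of closed hyperbolic surfaces of genus $g$. Mirzakhani \cite{Mir13} showed that a surface drawn from this measure is hard to cut in two: its Cheeger constant is bounded below, and its separating geodesics have length at least of order $\log g$. This paper determines the lengths of the shortest cuts. We write ``w.h.p.'' for ``with probability tending to $1$ as $g\to\infty$''.

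\subsection{Separating systole}
Let $\lss(X)$ be the least length of a separating simple closed geodesic on $X$. Our starting point is the following result.

\begin{thm*}[Nie--Wu--Xue \cite{NWX}]
If $\omega(g)\to\infty$, then w.h.p.
\[
|\lss(X)-(2\log g-4\log\log g)|\le\omega(g),
\]
and $\lss(X)$ is attained by the boundary of a one-holed torus.
\end{thm*}

Parlier, Wu and Xue \cite{PWX} deduced that $\E[\lss]\sim2\log g$. We identify the bounded fluctuation and the constant term of the mean.

\begin{theorem}\label{thm:sys}
For every $s\in\R$,
\[
\lim_{g\to\infty}\Prob\big(\lss(X)>2\log g-4\log\log g+s\big)=\exp\Big(-\frac{e^{s/2}}{48\pi^2}\Big).
\]
Moreover, with $\gamma_{\rm E}$ denoting Euler's constant,
\[
\E[\lss]=2\log g-4\log\log g+2\log(48\pi^2)-2\gamma_{\rm E}+o(1).
\]
\end{theorem}

\subsection{Shortest separating multi-geodesics}
Call $Y\subset X$ a \emph{piece} if it is a connected subsurface with geodesic boundary and connected complement. It has \emph{type} $(h,n)$ if it has genus $h$ and $n\ge1$ boundary curves. As in \cite{NWX}, put
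\[
\sL_{1,m}(X)=\min\{\ell(\partial Y)\,;\ Y\text{ a piece},\ m\le|\chi(Y)|\le g-1\}.
\]
Thus $\sL_1=\sL_{1,1}$ is the length of the shortest separating multi-geodesic. Set
\[
a_m=2m\log g-(6m-2)\log\log g .
\]
It is proved in \cite{NWX} that $\sL_{1,m}\ge a_m-\omega(g)$ w.h.p. for fixed $m$, with a matching upper bound for $m=1$. Section 10 of that paper asks whether the upper bound holds for every $m$, and whether $\sL_1=\lss$ w.h.p.

Let $\mathcal R_{h,n}$ be the set of connected trivalent ribbon graphs of genus $h$ with $n$ unlabelled faces, and let $m=2h-2+n$. The edge set $E$ of $\Gamma\in\mathcal R_{h,n}$ has $3m$ elements. For a subgraph $\Gamma'$, let $\ex\Gamma'$ be its number of edges minus its number of vertices. For $x\in\R^E$, let $x(\Gamma')$ be the sum of $x_e$ over the edges of $\Gamma'$. Define
\begin{gather*}
P_\Gamma=\{x\in\R_{\ge0}^E\,;\ x(E)=m,\ x(\Gamma')\ge\ex\Gamma'\text{ for all connected }\Gamma'\subset\Gamma\},\\
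\kappa_{h,n}=\frac1{(4\pi^2)^m}\sum_{\Gamma\in\mathcal R_{h,n}}\frac{\vol P_\Gamma}{|\Aut\Gamma|},\qquad
\kappa_m=\sum_{2h-2+n=m}\kappa_{h,n}.
\end{gather*}
Here $\vol$ is Lebesgue measure in any $3m-1$ of the coordinates. These constants are positive by Lemma \ref{lem:interior}.

\begin{theorem}\label{thm:poisson}
Let $\Xi_{h,n}$ be the point process formed by the numbers $\ell(\partial Y)-a_{|\chi(Y)|}$, where $Y$ runs over the pieces of type $(h,n)$. As $g\to\infty$, the $\Xi_{h,n}$ converge to independent Poisson processes of intensities $\frac12\kappa_{h,n}e^{s/2}ds$. That is, for finitely many types and finitely many intervals bounded above, the counts converge jointly in law.
\end{theorem}

For $m=1$, each $P_\Gamma$ is a full triangle, of volume $\frac12$. The set $\mathcal R_{1,1}$ consists of one graph, with $6$ automorphisms. The set $\mathcal R_{0,3}$ consists of two graphs, with $6$ and $2$ automorphisms. Hence
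\begin{equation}\label{eq:kappa}
\kappa_{1,1}=\frac1{48\pi^2},\qquad \kappa_{0,3}=\frac1{12\pi^2}.
\end{equation}
So the first question above has a positive answer and the second a negative one:

\begin{corollary}\label{cor:L}
For fixed $m\ge1$ and $s\in\R$,
\[
\lim_{g\to\infty}\Prob(\sL_{1,m}>a_m+s)=\exp(-\kappa_me^{s/2}).
\]
The minimizing piece has type $(h,n)$, where $2h-2+n=m$, with limiting probability $\kappa_{h,n}/\kappa_m$. In particular,
\[
\lim_{g\to\infty}\Prob(\sL_1=\lss)=\frac15.
\]
\end{corollary}

\begin{rem*}
For $m\ge2$, the limiting intensity is \emph{not} the limit of the expected number of pieces. The latter is given by the same formula with the whole simplex in place of $P_\Gamma$. A piece whose shape lies outside $P_\Gamma$ contains a smaller subsurface that a typical $X$ does not have. The polytope $\mathbf 1-P_\Gamma$ is the base polytope of the bicircular matroid of $\Gamma$.
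\end{rem*}

\subsection{Geometric Cheeger constants}
For $1\le m\le g-1$, Mirzakhani \cite{Mir13} defined
\[
H_m(X)=\frac1{2\pi m}\min\{\ell(\partial Y)\,;\ Y\text{ a piece},\ |\chi(Y)|=m\}
\]
and bounded these quantities below by a constant w.h.p. Their asymptotic behavior in the whole range of $m$ is another question of \cite[\S10]{NWX}.

\begin{theorem}\label{thm:H}
There are universal constants $c,C>0$ such that w.h.p. the following hold for all $1\le m\le g-1$ simultaneously, with $\Lambda=\log(eg/m)$.
\begin{enumerate}
\item[(a)] $\Lambda-3\log\Lambda-6\le\pi H_m(X)\le\Lambda+C\log\Lambda+C$.
\item[(b)] If $\log\log g\le m\le c\log g/\log\log g$, then $\pi H_m(X)\le\Lambda-3\log\Lambda+C$.
\end{enumerate}
\end{theorem}

In particular $H_m\sim\frac1\pi\log(g/m)$ whenever $m=o(g)$. We do not determine the second-order term for all $m$, nor the limit when $m$ is proportional to $g$; see Section \ref{sec:questions}.

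\subsection*{Related work}
Mirzakhani and Petri \cite{MP} proved a Poisson limit for closed geodesics of bounded length. The closest result to Theorem \ref{thm:sys} is due to Huang \cite{Hua}. Building on He, Shen, Wu and Xue \cite{HSWX}, Huang obtained a Poisson limit and a Gumbel law for figure-eight geodesics of length near $\log g-\log\log g$. That proof also uses factorial moments of isolated objects, as ours does. The supporting surfaces there are pairs of pants, for which no condition like $x\in P_\Gamma$ arises.

Our notion of balance is modelled on strictly balanced subgraphs of random graphs \cite{Bol}. The approximation of surfaces with long boundary by ribbon graphs is well known \cite{Mon,AC}. Random points were used to bound Cheeger constants, in a different way, in \cite{BCP}.

\subsection*{Strategy of the proofs}
The difficulty is to control pieces that intersect. We do not enumerate intersection patterns or count curves inside a given subsurface. Instead we use the functional $\Phi=\ell(\partial\,\cdot)+\lambda\chi$, with $\lambda$ slightly less than $2\log g$, which satisfies inclusion--exclusion. Suppose every enlargement of $A$ increases $\Phi$, and so does every passage from $Y$ to a smaller subsurface. Then $Y$ is disjoint from $A$ or contained in it. The first property is checked by a first moment computation in the complement of $A$. The second depends only on $Y$, and in shear coordinates it becomes the condition defining $P_\Gamma$.

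For large $m$ we construct short pieces from a random geometric graph drawn on $X$, using the spectral gap.

\subsection*{Plan of the paper}
Sections \ref{sec:prelim}--\ref{sec:shear} contain background and the deterministic lemmas. Section \ref{sec:lower} contains the first moment estimates. Theorems \ref{thm:sys} and \ref{thm:poisson} and Corollary \ref{cor:L} are proved in Section \ref{sec:poisson}. The proof of Theorem \ref{thm:H} is completed in Section \ref{sec:upper}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $g$ is large, and $c,C$ are positive constants that may change from line to line.

\subsection{Subsurfaces}
A \emph{subsurface} of a compact hyperbolic surface is a compact two-dimensional submanifold bounded by closed geodesics. It may be empty or disconnected. We write $Z^c$ for the closure of the complement of $Z$.

Let $R\subset X$ be a compact two-dimensional submanifold with piecewise smooth boundary and no contractible boundary curve. To \emph{tighten} $R$, discard its annular components, fill in the annular components of its complement, and isotope the boundary to geodesics (compare \cite[\S3]{NWX}). This preserves $\chi$ and does not increase the boundary length. If $R$ contains, or is contained in, a given subsurface, the same is true of its tightening. We use two special cases.

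\emph{Arcs.} Let an embedded geodesic arc $\beta$ meet a subsurface $A$ exactly in its two endpoints. There are no geodesic bigons, so a thin neighborhood of $A\cup\beta$ has no contractible boundary curve. It tightens to a subsurface $Z\supset A$ with
\begin{equation}\label{eq:arc}
|\chi(Z)|=|\chi(A)|+1,\qquad \ell(\partial Z)\le\ell(\partial A)+2\ell(\beta).
\end{equation}

\emph{Graphs.} Let $G\subset X$ be an embedded graph with connected complement and $|\chi(G)|\le g-1$, each of whose components has first Betti number $b_1\ge2$. A separating boundary curve of a thin neighborhood of $G$ cuts off a single component of that neighborhood, so neither side is a disc. The complement is not an annulus. Hence the neighborhood is isotopic to a subsurface with boundary length at most $2\ell(G)$.

\subsection{Weil--Petersson volumes}
Let $V_{h,n}(\bl)$ be the orbifold volume of the moduli space $\M_{h,n}(\bl)$ of surfaces with boundary lengths $\bl=(\ell_1,\dots,\ell_n)$. Put $V_{h,n}=V_{h,n}(0)$, $V_g=V_{g,0}$, $|\bl|=\sum\ell_i$ and $w(r)=r^{-3/2}r!\,(4\pi^2)^r$. We use three known estimates.

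\smallskip\noindent(V1) \cite{Mir07a,Mir13} One has
\[
V_{h,n}(\bl)=\sum_{d_1+\dots+d_n\le3h-3+n}c_d\prod_i\frac{(\ell_i/2)^{2d_i}}{(2d_i+1)!},\qquad 0\le c_d\le V_{h,n}.
\]
So, with $j=2h-2+n$,
\[
\frac{V_{h,n}(\bl)}{V_{h,n}}\le\min\Big\{\prod_i\frac{\sinh(\ell_i/2)}{\ell_i/2},\ \sum_{i=0}^{3j-n}\frac{|\bl|^i}{i!}\Big\}.
\]

\smallskip\noindent(V2) \cite{MZ}, \cite[\S4]{NWX} There is a universal $\alpha>0$ such that, for fixed $n$,
\[
V_{h,n}(\bl)=\frac{\alpha}{\sqrt h}(2h-3+n)!\,(4\pi^2)^{2h-3+n}\prod_i\frac{\sinh(\ell_i/2)}{\ell_i/2}\Big(1+O_n\Big(\frac{1+|\bl|^2}h\Big)\Big).
\]

\smallskip\noindent(V3) \cite[\S4]{NWX} With a universal $C$, for all $q\ge1$ and $n_1,\dots,n_q$,
\[
\sum V_{g_1,n_1}\cdots V_{g_q,n_q}\le C(C/r)^{q-1}w(r).
\]
The sum is over the $g_i$ for which the numbers $2g_i-2+n_i$ are positive and add up to $r$. In particular $V_{h,n}\le Cw(2h-2+n)$.

\subsection{Mirzakhani's integration formula}
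Consider the Teichm\"uller space of type $(h,n)$ with free boundary lengths, with the measure $d{\rm vol}_{\rm WP}\,d\ell_1\cdots d\ell_n$. Let $\mu$ be the induced orbifold measure on the moduli space with unlabelled boundary. Thus $\int F(|\bl|)\,d\mu=\frac1{n!}\int F(|\bl|)V_{h,n}(\bl)\,d\bl$.

Consider ordered tuples $(Y_1,\dots,Y_k)$ of disjoint connected subsurfaces of given types, whose union has connected complement $X'$, of type $(g',n)$. By Mirzakhani's formula \cite{Mir07a} (see \cite[\S4]{Wri}), for nonnegative functions $F$ and $F'$ of isometry classes,
\begin{equation}\label{eq:int}
\begin{split}
&\E\sum F(Y_1,\dots,Y_k)F'(X')\\
&\qquad=\int F\cdot\mathbb E_{\bl}[F']\,\frac{V_{g',n}(\bl)\,\ell_1\cdots\ell_n}{V_g}\,d\mu(Y_1)\cdots d\mu(Y_k).
\end{split}
\end{equation}
Here $\bl$ lists all boundary lengths of the $Y_i$, and $\mathbb E_{\bl}$ is the Weil--Petersson mean on $\M_{g',n}(\bl)$. For upper bounds we also use the general form of the formula. It applies to any multicurve, also on a surface with boundary, with the product of the volumes of the complementary components and a constant at most $1$.

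Define
\[
d\nu(Y)=(8\pi^2g)^{-|\chi(Y)|}\prod_i2\sinh(\ell_i/2)\,d\mu(Y).
\]
Suppose $n$ is bounded, $\sum|\chi(Y_i)|\le\log g$ and $|\bl|\le(\log g)^3$. By (V2), the measure in \eqref{eq:int} is then
\begin{equation}\label{eq:prod}
(1+O(g^{-1/2}))\,d\nu(Y_1)\cdots d\nu(Y_k).
\end{equation}

\begin{rem*}
The orbifold volume of $\M_{1,1}(\ell)$ is $(\ell^2+4\pi^2)/48$. The familiar extra factor $\frac12$ for one-holed tori goes with the normalization $(\ell^2+4\pi^2)/24$, so it is absent from \eqref{eq:int}. In \cite[\S6]{NWX} it is used together with the orbifold volume. This does not affect the theorems there, but it matters for \eqref{eq:kappa}.
\end{rem*}

\section{Overlapping subsurfaces}\label{sec:overlap}

Let $B$ be a large constant, to be chosen later, and put
\[
\lambda=2\log g-B\log\log g,\qquad \Phi(R)=\ell(\partial R)+\lambda\chi(R).
\]

\begin{definition}
A subsurface $A\subset X$ is \emph{rigid} if $\Phi(Z)>\Phi(A)$ for every subsurface $Z\supsetneq A$ with $|\chi(Z)|\le|\chi(A)|+\log g$.

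Let $0<\eta\le\lambda$. A compact connected hyperbolic surface $Y$ with geodesic boundary is \emph{$\eta$-balanced} if:
\begin{itemize}
\item $\Phi(Y)<\eta$;
\item all closed geodesics of $Y$, including the boundary curves, have length at least $\eta$;
\item $\Phi(W)\ge\eta$ for every nonempty connected subsurface $W\subsetneq Y$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:overlap}
Let $A\subset X$ be rigid, and let $Y\subset X$ be an $\eta$-balanced subsurface with $2|\chi(Y)|+1\le\log g$. Then $Y\cap A=\emptyset$ or $Y\subset A$.
\end{proposition}

\begin{proof}
Suppose not, and put $R=A\cup Y$ and $I=A\cap Y$. Boundary curves of $A$ and $Y$ either coincide or are transverse. A common curve with $A$ and $Y$ on opposite sides is a component of $I$; we regard it as an annulus of width zero. Then
\[
\Phi(R)=\Phi(A)+\Phi(Y)-\Phi(I).
\]

\emph{Step 1: every component $J$ of $I$ has $\Phi(J)\ge\eta$.} If $J$ is a disc, then $\Phi(J)\ge\lambda$. Otherwise $J$ has no contractible boundary curve, because the disc bounded by such a curve would lie in both $A$ and $Y$. If $J$ is an annulus, its boundary curves are essential in $Y$, so $\Phi(J)\ge2\eta$. In the remaining case $J$ tightens to a connected subsurface $W\subset A\cap Y$. Since $Y\not\subset A$, we have $W\ne Y$, and so $\Phi(J)\ge\Phi(W)\ge\eta$.

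As $I\ne\emptyset$ and $\Phi(Y)<\eta$, it follows that $\Phi(R)<\Phi(A)$.

\emph{Step 2: filling in discs.} The crossings with $\partial A$ cut $\partial Y$ into arcs. Call those lying outside $A$ \emph{outer}. By \eqref{eq:arc} and rigidity, every outer arc is longer than $\lambda/2$.

Every component of $R$ contains a closed geodesic. So a contractible boundary curve of $R$ bounds a disc $D$ of the complement of $R$. The sides of $D$ alternate between $\partial A$ and $\partial Y$, and $D$ is not a bigon. Hence $\partial D$ contains two outer arcs, and $\ell(\partial D)>\lambda$. Adding $D$ to $R$ changes $\Phi$ by $\lambda-\ell(\partial D)<0$. Add all such discs and tighten. We obtain a subsurface $Z\supset A\cup Y$ with $\Phi(Z)<\Phi(A)$.

\emph{Step 3: the size of $Z$.} Since $\ell(\partial Y)<\lambda(|\chi(Y)|+1)$, there are fewer than $2(|\chi(Y)|+1)$ outer arcs. So there are fewer than $4(|\chi(Y)|+1)$ crossings. Each disc component of $I$ has at least four of them as corners, which gives $\chi(I)\le|\chi(Y)|+1$. Therefore
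\[
|\chi(Z)|\le-\chi(R)=|\chi(A)|+|\chi(Y)|+\chi(I)\le|\chi(A)|+\log g.
\]
This contradicts the rigidity of $A$.
\end{proof}

\section{Surfaces with long boundary}\label{sec:shear}

\subsection{Shear coordinates}
Let $\Gamma\in\mathcal R_{h,n}$ and $m=2h-2+n$, and let $z\in\R^E$ have positive sum along each face. Take one ideal triangle for each vertex, and glue with shear $z_e$ along the side dual to $e$. Let $Y(\Gamma,z)$ be the metric completion. We recall the following from \cite{Fock} and \cite[\S2.1]{CP}.
\begin{itemize}
\item The vector $z$ is a global coordinate on Teichm\"uller space with free boundary lengths. These lengths are the face sums, so $\ell(\partial Y)=2z(E)$.
\item The Weil--Petersson Poisson bracket has constant coefficients in $z$, and the coordinate change under a flip has Jacobian $\pm1$. Flips connect all triangulations. Hence $\mu$ lifts to $c_{h,n}\,dz$, with a constant depending only on the type.
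\item A closed geodesic corresponds to a cyclically reduced closed path in $\Gamma$. Its holonomy is conjugate to a product with one factor for each edge $e$ traversed, equal to $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ or $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ times ${\rm diag}(e^{z_e/2},e^{-z_e/2})$.
\end{itemize}
The side dual to $e$ determines a simple orthogeodesic arc $\beta_e$. These arcs cut $Y$ into right-angled hexagons, and every such decomposition arises in this way.

\begin{lemma}\label{lem:lengths}
\begin{enumerate}
\item If $z\ge0$ and the path of a closed geodesic $\gamma$ has $k$ edges, of total weight $z(\gamma)$, then $z(\gamma)\le\ell(\gamma)\le z(\gamma)+k$.
\item Always $\sinh^2(\ell(\beta_e)/2)\ge e^{-z_e}$. If all shears are at least $1$, then also $\sinh^2(\ell(\beta_e)/2)\le4e^{-z_e}$.
\end{enumerate}
\end{lemma}

\begin{proof}
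(1) All matrix entries are nonnegative, so the trace is at least $2\cosh(z(\gamma)/2)$. The two unipotent matrices have norm less than $e^{1/2}$, so the product has norm at most $e^{(z(\gamma)+k)/2}$.

(2) Lift the two triangles adjacent to $e$ to $(-1,0,\infty)$ and $(0,e^{z_e},\infty)$ in the upper half-plane. Moving left, the triangles with vertex $\infty$ have widths $1,e^{-z_f},e^{-z_f-z_{f'}},\dots$, where $f,f',\dots$ are the successive edges of a face. Let $u\ge1$ be the sum of these widths. The triangles accumulate on the boundary lift $(-u,\infty)$. Applying $\zeta\mapsto-e^{z_e}/\zeta$, the boundary lift at the other end is $(0,e^{z_e}/u')$, where $u'\ge1$ is a similar sum. The distance between these two geodesics satisfies
\[
\sinh^2(\ell(\beta_e)/2)=uu'e^{-z_e}.
\]
If all shears are at least $1$, then $u,u'\le2$.
\end{proof}

Call $Y$ \emph{thin} if $Y=Y(\Gamma,z)$ with all $z_e\ge4$. Then the $3m$ arcs $\beta_e$ are shorter than $\operatorname{arcsinh}1$. Simple orthogeodesics this short are pairwise disjoint, by the collar lemma \cite{Bus} on the double of $Y$, so there are no others. Thus a thin surface determines $(\Gamma,z)$ up to isomorphism.

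\begin{proposition}\label{prop:thin}
We have $c_{h,n}=2^m$. For a fixed type, the surfaces with $\ell(\partial Y)\in[T-1,T]$ that are not thin have $\mu$-measure $O(T^{3m-2})$ as $T\to\infty$.
\end{proposition}

\begin{proof}
Choose $K$ so that a hyperbolic disc of radius $K/2$ has area greater than $2\pi m$. The polynomial $V_{h,n}(\bl)$ has degree $3m-n$. So the surfaces with a boundary curve of length at most $K$ contribute $O(T^{3m-2})$. Cutting along an interior simple geodesic lowers the degree by $2$. By the integration formula, the surfaces with such a geodesic of length at most $K$ contribute $O(T^{3m-3})$.

In any other surface, every point is within $K/2$ of the boundary, since there is no room for an embedded disc of radius $K/2$. Take the arcs dual to the cut locus of $\partial Y$ \cite{BE}, and add diagonals at its vertices of valence greater than three. This gives a hexagon decomposition by arcs of length at most $K$. By Lemma \ref{lem:lengths}(2), the corresponding shears are at least $-C(m)$. If $Y$ is not thin, one of them is also less than $4$. Such vectors $z$, with $2z(E)\in[T-1,T]$, have Lebesgue measure $O(T^{3m-2})$. This proves the second assertion.

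It follows that
\[
\mu\{\ell(\partial Y)\in[T-1,T]\}\sim c_{h,n}\sum_\Gamma\frac{{\rm Leb}\{z\ge0\,;\ 2z(E)\in[T-1,T]\}}{|\Aut\Gamma|}.
\]
On the other hand, the top-degree part $V^{\rm top}_{h,n}$ of $V_{h,n}(\bl)$ is Kontsevich's volume polynomial \cite{Mir07b}. Kontsevich's main identity \cite[\S3]{Kon} gives
\[
\frac1{n!}\int F(|\bl|)V^{\rm top}_{h,n}(\bl)\,d\bl=\sum_\Gamma\frac{2^m}{|\Aut\Gamma|}\int_{z\ge0}F(2z(E))\,dz.
\]
Comparing the two formulas, $c_{h,n}=2^m$.
\end{proof}

For a thin surface put $t=z(E)=\ell(\partial Y)/2$, and call $x=mz/t$ its \emph{shape}. By Proposition \ref{prop:thin}, on thin surfaces
\begin{equation}\label{eq:nu}
d\nu=\prod_{i=1}^n(1-e^{-\ell_i})\cdot\frac{(4\pi^2g)^{-m}}{|\Aut\Gamma|}\,e^t\,(t/m)^{3m-1}\,dt\,d\!\vol(x).
\end{equation}

\subsection{Balanced shapes}
For $0<\eps\le1$, call a shape $x$ \emph{$\eps$-interior} if all $x_e\ge\eps$ and $x(\Gamma')\ge\ex\Gamma'+\eps$ for every connected proper subgraph $\Gamma'$ with at least one edge. As $\eps\to0$, these shapes exhaust $P_\Gamma$ up to a null set.

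\begin{lemma}\label{lem:interior}
The $\frac14$-interior shapes have volume at least $30^{-(3m-1)}$.
\end{lemma}

\begin{proof}
Call two edges adjacent if they share a vertex, and choose a spanning tree for this relation on $E$. Consider
\[
x=\tfrac13\mathbf 1+\sum\theta_{ee'}(\delta_e-\delta_{e'}),\qquad|\theta_{ee'}|\le\tfrac1{60},
\]
with one term for each of the $3m-1$ pairs in the tree. The vectors $\delta_e-\delta_{e'}$ form a basis of the lattice of integer vectors with sum zero. So these $x$ fill a volume $30^{-(3m-1)}$.

Give each half-edge weight $\frac16$, and view each term as a transfer of weight between two half-edges at one vertex. Then $x_e$ is the sum of the weights of the halves of $e$. All weights are at least $\frac2{15}$, and they add up to $\frac12$ at each vertex. Now $x(\Gamma')-\ex\Gamma'$ is a sum over the vertices of $\Gamma'$. A vertex of degree three contributes $0$, and a vertex of degree one or two contributes at least $\frac4{15}$. A connected proper subgraph has a vertex of the latter kind.
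\end{proof}

\begin{lemma}\label{lem:balanced}
Let $Y=Y(\Gamma,z)$ be thin, with shape $x$.
\begin{enumerate}
\item If $x$ is $\eps$-interior and $|\Phi(Y)|<\eta\le\eps\lambda/3$, then $Y$ is $\eta$-balanced.
\item For each connected subgraph $\Gamma'$ with $\ex\Gamma'\ge1$, there is a subsurface $W\subset Y$ with $|\chi(W)|=\ex\Gamma'$ and $\ell(\partial W)\le2z(\Gamma')+6m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $|2t/m-\lambda|<\eta/m$, so $2t/m\ge2\lambda/3$ and all $z_e\ge\eta$. By Lemma \ref{lem:lengths}(1), all closed geodesics have length at least $\eta$.

Let $W\subsetneq Y$ be a nonempty connected subsurface. Let $\Gamma'$ consist of the edges $e$ for which $\beta_e$ meets $W$. Then $\Gamma'$ is connected. The surface $W$ lies in the union of the corresponding hexagons glued along these arcs, so $|\chi(W)|\le\ex\Gamma'$. Each of these arcs meets $\partial W$ at least twice, so $\ell(\partial W)\ge2z(\Gamma')$ by Lemma \ref{lem:lengths}(1). If $\Gamma'\ne\Gamma$, then
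\[
\Phi(W)\ge\frac{2t}m(\ex\Gamma'+\eps)-\lambda\ex\Gamma'\ge\frac{2\eps\lambda}3-\eta\ge\eta.
\]
If $\Gamma'=\Gamma$, then $\ell(\partial W)\ge\ell(\partial Y)$ and $|\chi(W)|\le m-1$. Hence $\Phi(W)\ge\Phi(Y)+\lambda\ge\eta$.

(2) Prune the leaves of $\Gamma'$ and tighten a neighborhood of what remains. Its boundary paths are reduced and together traverse each remaining edge twice. Apply Lemma \ref{lem:lengths}(1).
\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{Counting pieces}
For $1\le j\le g-1$, let $N_j(T)$ count the pieces with $|\chi|=j$ and boundary length at most $T$.

\begin{lemma}\label{lem:first}
For $T\ge0$ and $0<\theta\le1$,
\begin{align}
\E N_j(T)&\le C\binom{2g-2}j^{-1}\theta^{-3j}e^{(1/2+2\theta)T},\label{eq:first1}\\
\E N_j(T)&\le C_j\,g^{-j}(1+T)^{3j-1}e^{T/2},\label{eq:first2}
\end{align}
where $C$ is universal and $C_j$ depends only on $j$.
\end{lemma}

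\begin{proof}
Given $j$, the number $n$ of boundary curves determines the type $(h,n)$. By (V2) and (V3),
\[
\frac{V_{h,n}V_{g',n}}{V_g}\le C\frac{w(j)w(2g-2-j)}{w(2g-2)}\le C\binom{2g-2}j^{-1}.
\]
So \eqref{eq:int} and (V1) give
\[
\E N_j(T)\le C\binom{2g-2}j^{-1}\sum_{n\ge1,\ i+n\le3j}\ \int_{|\bl|\le T}\frac{|\bl|^i}{i!}e^{|\bl|/2}\,d\bl.
\]
This implies \eqref{eq:first2}. Each integral is at most $e^{T/2}\theta^{-3j}(\theta T)^{i+n}/(i!\,n!)$. Summing over $i$ and $n$ gives \eqref{eq:first1}.
\end{proof}

For fixed $m$ we deduce
\begin{equation}\label{eq:tails}
\E N_m(a_m+s)\le C_me^{s/2}\quad(s\le0),\qquad\sum_{j>m}\E N_j(2m\log g)=O(g^{-1/2}).
\end{equation}
For the second estimate, use \eqref{eq:first2} when $j\le5m$, and \eqref{eq:first1} with $\theta=1$ when $j>5m$.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:H}]
Let $T_m=2m(\Lambda-3\log\Lambda-6)$. Only those $m$ with $T_m>0$ matter. Take $\theta=1/\Lambda$ in \eqref{eq:first1}. Since $\binom{2g-2}m^{-1}\le(m/g)^m=e^{m(1-\Lambda)}$ and $2\theta T_m\le4m$, we get $\E N_m(T_m)\le Ce^{-m}$. For fixed $m$, \eqref{eq:first2} gives $\E N_m(T_m)=O(1/\log g)$. By dominated convergence, $\sum_m\E N_m(T_m)\to0$.
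\end{proof}

\subsection{Rigidity}

\begin{lemma}\label{lem:count}
Fix $n\ge0$. Let $X'$ be Weil--Petersson random in $\M_{g',n}(\bl)$, where $g/2\le g'\le g$, all $\ell_i\ge1$, and $|\bl|\le(\log g)^3$. Let $1\le j\le\log g$, $T\le(\log g)^4$ and $q\in\{1,2\}$. Consider the subsurfaces $U\subset X'$ with $|\chi(U)|=j$ such that $U^c$ has at least $q$ components and $\ell(\partial U^c)\le T$. Their expected number is at most
\[
(\log g)^{Cj}\,g^{1-q-j}\,e^{(T-|\bl|)/2},\qquad C=C(n).
\]
\end{lemma}

\begin{proof}
The surface $U$ has at most $3j$ boundary curves. Its mapping class group orbit is determined by:
\begin{itemize}
\item its topological type, and which of its boundary curves are which curves of $\partial X'$;
\item the partition of the curves of $\partial U^c$ among the components of $U^c$;
\item the genera of those components.
\end{itemize}
There are at most $(Cj)^{Cj}\le(\log g)^{C'j}$ choices for the first two items. Fix one, and apply the integration formula to $\partial U\setminus\partial X'$.

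Integration over the lengths contributes at most $(1+T)^{6j}$. By (V1) and (V3), the volumes of the components of $U$ contribute at most $(\log g)^{Cj}$. Put $r=2g'-2+n$. By the same estimates, the volumes of the components of $U^c$, summed over the genera, contribute at most
\[
Ce^{T/2}g^{1-q}w(r-j)\le Ce^{T/2}g^{1-q-j}w(r).
\]
Finally we divide by $V_{g',n}(\bl)$, which by (V2) is at least $c\,w(r)e^{|\bl|/2}(\log g)^{-3n}$.
\end{proof}

\begin{corollary}\label{cor:rigid}
Suppose $A^c=X'$, with $X'$ as in Lemma \ref{lem:count}. Whether $A$ is rigid depends only on $X'$. If $B\ge B(n)$, then $A$ is rigid with probability at least $1-(\log g)^{-20}$. This includes the case $A=\emptyset$, $X'=X$.
\end{corollary}

\begin{proof}
A subsurface $Z\supsetneq A$ has the form $A\cup U$ with $U\subset X'$, and $\partial Z=\partial U^c$. With $j=|\chi(U)|$, the inequality $\Phi(Z)\le\Phi(A)$ reads $\ell(\partial U^c)\le|\bl|+\lambda j$. By Lemma \ref{lem:count}, the expected number of such $U$ with $j\le\log g$ is at most $\sum_{j\ge1}(\log g)^{(C-B/2)j}$.
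\end{proof}

\section{The Poisson limit}\label{sec:poisson}

\subsection{Factorial moments}
Let $\G$ be a measurable set of isometry classes of surfaces. A \emph{candidate} is a piece of $X$ belonging to $\G$. It is \emph{isolated} if it is disjoint from every other candidate. Put $\delta=(\log g)^{-20}$.

\begin{proposition}\label{prop:moments}
Fix $k$ and $n_0$, and let $B\ge B(k,n_0)$ and $1\le\eta\le(\log g)/k$. Suppose every surface in $\G$ is $\eta$-balanced, has at most $n_0$ boundary curves, and has $|\chi|\le(\log g)/(3k)$. Let $\G_1,\dots,\G_k\subset\G$. Then the expected number of tuples $(Y_1,\dots,Y_k)$ of distinct isolated candidates with $Y_i\in\G_i$ is
\[
(1+O(\delta))\,\nu(\G_1)\cdots\nu(\G_k)+O(g^{-1/2}).
\]
The implied constants depend only on $k$ and $n_0$.
\end{proposition}

\begin{proof}
Distinct isolated candidates are disjoint. By \eqref{eq:int} and \eqref{eq:prod}, the expected number of disjoint tuples whose union $A$ has connected complement is $(1+O(g^{-1/2}))\prod\nu(\G_i)$. For any disjoint tuple, $\ell(\partial A)\le\lambda|\chi(A)|+k\eta$. So Lemma \ref{lem:count}, with $n=0$ and $q=2$, bounds the expected number with disconnected complement by
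\[
k!\,g^{-1}e^{k\eta/2}\sum_{j\ge1}(\log g)^{(C-B/2)j}=O(g^{-1/2}).
\]
This proves the upper bound.

For the lower bound, count the disjoint tuples for which $A^c$ is connected and $A$ is rigid. By \eqref{eq:int} and Corollary \ref{cor:rigid}, their expected number is at least $(1-O(\delta))\prod\nu(\G_i)$. In such a tuple each $Y_i$ is a piece. If a candidate $Y$ meets $Y_i$, then $Y\subset Y_i$ by Proposition \ref{prop:overlap}. Since $Y_i$ is balanced and $\Phi(Y)<\eta$, we must have $Y=Y_i$. So every $Y_i$ is isolated.
\end{proof}

Suppose the hypotheses hold with $k=2$, and let $\G'\subset\G$ have $\nu(\G')\ge1$. Chebyshev's inequality then gives
\begin{equation}\label{eq:cheb}
\Prob\big(\text{at most $\tfrac12\nu(\G')$ isolated candidates lie in $\G'$}\big)\le C\Big(\frac1{\nu(\G')}+\delta\Big).
\end{equation}

\subsection{Proofs of Theorem \ref{thm:poisson} and Corollary \ref{cor:L}}

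\begin{proof}[Proof of Theorem \ref{thm:poisson}]
By \eqref{eq:tails} it suffices to treat bounded intervals. Fix finitely many types, a bounded window for $s=\ell(\partial Y)-a_{|\chi(Y)|}$, and a small $\eps>0$. Divide the surfaces of these types with $s$ in the window into three sets:
\begin{itemize}
\item $\G$, the thin surfaces with $\eps$-interior shape;
\item $\mathcal B$, the thin surfaces with $x(\Gamma')\le\ex\Gamma'-\eps$ for some connected $\Gamma'$;
\item $\mathcal E$, the rest.
\end{itemize}
In the window, $t/m=\log g+O(\log\log g)$ and $g^{-m}e^t(t/m)^{3m-1}=(1+o(1))e^{s/2}$.

The shapes of the thin members of $\mathcal E$ lie in finitely many slabs of width $O(\eps)$. By \eqref{eq:nu} and Proposition \ref{prop:thin}, $\nu(\mathcal E)=O(\eps)+o(1)$. So the probability that $X$ has a piece in $\mathcal E$ is $O(\eps)+o(1)$.

By Lemma \ref{lem:balanced}(2), a piece in $\mathcal B$ contains a nonempty subsurface $W$ with $\Phi(W)\le-2\eps\log g+O(\log\log g)<0$. Then the empty subsurface is not rigid. By Corollary \ref{cor:rigid}, w.h.p. $X$ has no piece in $\mathcal B$.

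For any fixed $B$, we have $\Phi=O(\log\log g)$ on $\G$. By Lemma \ref{lem:balanced}(1), the members of $\G$ are $\eta$-balanced with $\eta=\sqrt{\log g}$. So Proposition \ref{prop:moments} applies for every fixed $k$. By \eqref{eq:nu}, the members of $\G$ of type $(h,n)$ with $s$ in an interval $I$ have $\nu$-measure tending to
\[
\kappa^\eps_{h,n}\int_I\tfrac12e^{s/2}\,ds.
\]
Here $\kappa^\eps_{h,n}$ is defined like $\kappa_{h,n}$, using only the $\eps$-interior shapes.

Thus, for disjoint cells (type, interval), all mixed factorial moments of the numbers of isolated candidates converge to those of independent Poisson variables with these means. This implies joint convergence in law. The case $k=1$, together with \eqref{eq:prod}, shows that the expected number of non-isolated candidates tends to $0$. Now let $\eps\to0$, so that $\kappa^\eps_{h,n}\to\kappa_{h,n}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:L}]
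By \eqref{eq:tails}, w.h.p. every piece with $m<|\chi|\le g-1$ has boundary longer than $2m\log g$. Since $2m\log g-a_m\to\infty$, w.h.p. $\sL_{1,m}-a_m$ is the smallest point of the processes $\Xi_{h,n}$ with $2h-2+n=m$. Likewise, w.h.p. $\lss-a_1$ is the smallest point of $\Xi_{1,1}$.

By Theorem \ref{thm:poisson}, the smallest points of the $\Xi_{h,n}$ converge jointly to $2\log(\xi_{h,n}/\kappa_{h,n})$, where the $\xi_{h,n}$ are independent exponential variables of mean one. All the assertions follow, the last one by \eqref{eq:kappa}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sys}}
Put $S=\lss-a_1$. We have just seen that $S$ converges in law to $2\log(48\pi^2\xi)$, with $\xi$ exponential of mean one. This is the first assertion. The limit has mean $2\log(48\pi^2)-2\gamma_{\rm E}$, so it remains to prove that $S$ is uniformly integrable.

For the lower tail, $S\ge-a_1$, and \eqref{eq:tails} gives $\Prob(S\le-s)\le C(e^{-s/2}+g^{-1/2})$ for $s\ge0$.

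For the upper tail, let $0\le s\le s_g:=40\log\log g$. Let $\G$ consist of the thin one-holed tori with $\frac14$-interior shape and boundary length in $[a_1+s-1,a_1+s]$. They are $\sqrt{\log g}$-balanced by Lemma \ref{lem:balanced}(1). Also $\nu(\G)\ge ce^{s/2}$ by \eqref{eq:nu} and Lemma \ref{lem:interior}. So \eqref{eq:cheb} gives
\[
\Prob(S>s)\le Ce^{-s/2}\qquad(0\le s\le s_g).
\]

Let $h(X)$ be the Cheeger constant and $\sigma=|\log\min(\ell_{\rm sys},1)|$. It is shown in \cite[\S\S3--4]{PWX}, using \cite{Mir13}, that
\[
\lss\le C\Big(\log g+\frac{\log g+\sigma}{h(X)}\Big),\qquad\E[h^{-4/3}]=O(1),\qquad\E[\sigma^{20}]=O(1).
\]
By H\"older's inequality, $\|\lss\|_{5/4}=O(\log g)$. A second application gives
\[
\E[\lss\mathbf 1_{S>s_g}]\le C\log g\cdot\Prob(S>s_g)^{1/5}=O((\log g)^{-3}).
\]
Together these estimates give uniform integrability. \qed

\section{Upper bounds for the geometric Cheeger constants}\label{sec:upper}

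We keep the notation $\Lambda=\log(eg/m)$ and treat four ranges of $m$.

\subsection{Small $m$}
Let $M=\lfloor c\log g/\log\log g\rfloor$, where $c$ is small and $C_1$ below is large. Put
\[
t_m=m\log(g/m)-3m\log\log g+C_1m+5\log\log g.
\]

\begin{proposition}\label{prop:small}
W.h.p. there is a family of pairwise disjoint pieces containing, for each $1\le m\le M$, at least $(\log g)^3$ pieces with $|\chi|=m$ and boundary length at most $2t_m$. Those with $m$ odd have one boundary curve.
\end{proposition}

\begin{proof}
Let $n=1$ for odd $m$ and $n=2$ for even $m$, and write $m=2h-2+n$. The number of rooted trivalent ribbon graphs of genus $h$ with one face is $2(6h-3)!/(12^hh!\,(3h-2)!)$ by \cite{WL}. Attaching a stem ending in a loop to the root edge injects them into the rooted graphs with two faces. Since there are $6m$ half-edges, in both cases
\[
\sum_{\Gamma\in\mathcal R_{h,n}}|\Aut\Gamma|^{-1}\ge(c'm)^m
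\]
for a universal $c'>0$.

Let $\G_m$ consist of the thin surfaces of type $(h,n)$ with $\frac14$-interior shape and $t\in[t_m-1,t_m]$. Here $t/m=\log g+O(\log\log g)$. By \eqref{eq:nu} and Lemma \ref{lem:interior}, we can choose $C_1$ so that $\nu(\G_m)\ge(\log g)^4$ for all $m\le M$.

Fix $B=B(2,2)$. On $\G_m$ we have $|\Phi|=O(m\log\log g)$, which is less than $\eta=\lambda/12$ if $c$ is small. By Lemma \ref{lem:balanced}(1), all members of $\G=\bigcup_{m\le M}\G_m$ are $\eta$-balanced. Apply \eqref{eq:cheb} to each $\G_m$ and take a union bound. The isolated candidates form the required family.
\end{proof}

Thus $\pi H_m\le t_m/m$ for $m\le M$. In this range $\log\Lambda=\log\log g+o(1)$. This proves part (b) of Theorem \ref{thm:H}, and part (a) for $m\le M$.

\subsection{Joining components}
Hide, Macera and Thomas \cite{HMT}, sharpening work of Anantharaman and Monk \cite{AM}, proved that w.h.p. the first positive Laplace eigenvalue is at least $\frac14-O(g^{-c})$, for some $c>0$. From now on we assume that it is at least $\frac14-(\log g)^{-2}$.

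Call a point \emph{thick} if it is the center of an embedded disc of radius $\frac12$. Every pair of pants contains two disjoint open ideal triangles, and these have inradius $\frac12\log3>\frac12$. So every nonempty subsurface contains a thick point, and the thick points of $X$ have area at least $cg$. The next lemma is a standard use of the spectral gap (compare \cite{GK}).

\begin{lemma}\label{lem:ball}
For a thick point $p$ and $1\le r\le3\log g$, the ball $D(p,r)\subset X$ satisfies
\[
\frac1{\area D(p,r)}\le\frac1{\area X}+Cr^2e^{-r}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the operator on $L^2(X)$ given by integration over balls of radius $r'=r-\frac12$ in the universal cover. On an eigenfunction with eigenvalue $\frac14+\rho^2$ it acts by the Selberg transform
\[
4\sqrt2\int_0^{r'}\cos(\rho u)\sqrt{\cosh r'-\cosh u}\,du.
\]
For nonconstant eigenfunctions $|\operatorname{Im}\rho|\le1/\log g$, so this is $O(re^{r/2})$. The function $f=\mathcal K\mathbf 1_{D(p,1/2)}$ is supported in $D(p,r)$, and it satisfies
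\[
\|f\|_1\ge ce^r,\qquad\|f\|_2^2\le\frac{\|f\|_1^2}{\area X}+Cr^2e^r.
\]
Now use $\|f\|_1^2\le\area D(p,r)\,\|f\|_2^2$.
\end{proof}

\begin{lemma}\label{lem:join}
Let $Z$ be a subsurface with $k\ge1$ components and connected complement. If $m=|\chi(Z)|+k-1\le g-1$, then
\[
2\pi mH_m\le\ell(\partial Z)+Ck\log(eg/k).
\]
\end{lemma}

\begin{proof}
Suppose $k\ge2$, and choose a thick point in each component. If the balls of radius $r$ about these points are disjoint, one of them has area at most $\area X/k$. Lemma \ref{lem:ball} then gives $(k-1)/\area X\le Cr^2e^{-r}$. This fails for $r=2\log(g/k)+C'$ with $C'$ large. So a shortest arc between distinct components has length at most $C\log(eg/k)$.

This arc joins distinct boundary curves of $Z^c$, so it does not disconnect $Z^c$. Adding it as in \eqref{eq:arc} gives a subsurface with $k-1$ components and connected complement, and raises $|\chi|$ by one. Iterate, and use $\sum_{i\le k}\log(eg/i)\le2k\log(eg/k)$.
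\end{proof}

\subsection{The range $M<m\le(\log g)^3$}
Let $m_0$ be the largest odd integer less than $M$. Write
\[
m=(k-1)(m_0+1)+m',\qquad1\le m'\le m_0+1.
\]
From Proposition \ref{prop:small} take $k-1$ pieces with $|\chi|=m_0$ and a further one with $|\chi|=m'$. All but at most one of them have a single boundary curve, so their union has connected complement. We have $t_j\le j\log g+5\log\log g$ and $k=O(m\log\log g/\log g)$. Hence Lemma \ref{lem:join} gives
\[
2\pi mH_m\le2m\log g+Ck\log g\le2m(\log g+C\log\log g).
\]
In this range $\Lambda=\log g-O(\log\log g)$, so part (a) follows.

\subsection{The range $m>(\log g)^3$, $\Lambda\ge\Lambda_0$}
Here $\Lambda_0$ is a large universal constant. Put $N=\lceil m/\Lambda\rceil$ and $r=\Lambda+5\log\Lambda$. Choose $N$ independent uniform points of $X$. Join two of them by a minimizing geodesic whenever their distance is at most $r$.

\emph{Edges.} Since $m\ge\Lambda^3$, Lemma \ref{lem:ball} gives $\area D(p,r)\ge c\Lambda^3g/m$ for thick $p$. So the expected number of edges is at least $cN^2\Lambda^3/m\ge cm\Lambda$.

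\emph{Crossings.} The edges are minimizing. So almost surely they pass through no other vertex, and two edges with a common endpoint meet only there.

Describe an edge by its initial unit vector $v$ and its length $u\le r$. Its law is dominated by $(\area X)^{-2}\sinh u\,du\,dv$, where $dv$ is Liouville measure, of total mass $2\pi\area X$. The vectors $v$ whose segment of length $r$ crosses a given segment of length at most $r$ have measure at most $4r^2$. So two disjoint pairs of points give crossing edges with probability at most $Cr^2e^{2r}/g^3$. The expected number of crossing pairs of edges is therefore at most
\[
CN^4r^2e^{2r}g^{-3}\le Cm\Lambda^8e^{-\Lambda}\le m.
\]

Choose an outcome in which the edges outnumber the crossing pairs by at least $6m$, and delete one edge from each crossing pair. This leaves an embedded simple graph with $N$ vertices and $E_0\ge6m$ edges.

\emph{Making the complement connected.} Suppose the graph has more than one face. The edges separating a given face from the others form a nonempty subgraph with even degrees, so there are at least three of them. Hence there are at most $2E_0/3$ faces. Repeatedly delete an edge that has different faces on its two sides. We end with a connected complement and at least $E_0/3\ge2m$ edges.

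\emph{Adjusting the Euler characteristic.} Keep exactly $m+2N+1$ of these edges, so that $b_1\ge m+N+1$. Discard the components with $b_1\le1$; the total $b_1$ is still at least $m+1$. As long as it exceeds $m+1>2N$, some component has $b_1\ge3$, and we delete an edge from a cycle of that component.

The final graph has $b_1=m+1$ and $k\le N$ components, each with $b_1\ge2$. It tightens to a subsurface with $k$ components, connected complement and $|\chi|=m+1-k$. By Lemma \ref{lem:join},
\[
2\pi mH_m\le2r(m+2N+1)+CN\log(eg/N)\le2m(\Lambda+5\log\Lambda+C).
\]

\subsection{The range $\Lambda<\Lambda_0$}
Gao, Wang and Wu \cite[Theorem 1.2]{GWW} proved that w.h.p. some union of closed geodesics, of total length at most $Cg$, cuts $X$ into discs. Regard it as a connected graph, and delete edges between distinct faces until one face remains. The graph is still connected and has $b_1=2g$. Delete edges from cycles until $b_1=m+1$, and tighten. This gives a piece with $|\chi|=m$ and boundary length at most $2Cg$. Hence $H_m\le Cg/m\le Ce^{\Lambda_0}$. This completes the proof of Theorem \ref{thm:H}. \qed

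\section{Further questions}\label{sec:questions}

\subsection{The second-order term}
The lower bound in Theorem \ref{thm:H} is sharp up to an additive constant in the range of part (b). Beyond that range our two bounds differ by $O(\log\Lambda+1)$.

\begin{question}
Is $\pi H_m=\Lambda-3\log\Lambda+O(1)$ w.h.p., uniformly for $\log\log g\le m\le g-1$?
\end{question}

\subsection{Pieces of linear size}
When $m$ is proportional to $g$, Theorem \ref{thm:H} locates $H_m$ only within a bounded interval.

\begin{question}
Does $H_{\lfloor ag\rfloor}$ converge in probability for fixed $0<a<1$, and to what limit?
\end{question}

\end{document}
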